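\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vdim}{\operatorname{\underline{dim}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

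\title[Symplectic resolutions of multiplicative quiver varieties]{A direct proof of the Schedler--Tirelli theorem on symplectic resolutions of multiplicative quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Schedler and Tirelli on symplectic singularities, symplectic resolutions and factorial terminalisations of multiplicative quiver varieties. The dimension estimates follow from a bound on the rank of the quasi-Hamiltonian two-form. Factoriality follows from the vanishing of a Chern class of degree $d$ on a variety of dimension $d-1$. No local structure theory is used, nor any result on ordinary quiver varieties. The same Chern class shows that, for every quiver, a stable locus of positive dimension is irreducible.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
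Multiplicative quiver varieties parametrise semistable modules over the multiplicative preprojective algebras of Crawley-Boevey and Shaw \cite{CBS}. Character varieties of punctured surfaces occur as open subsets of them. For a large class of dimension vectors, Schedler and Tirelli \cite{ST} showed that their normalisations are symplectic singularities in the sense of Beauville \cite{Bea}, and gave criteria for and against the existence of a symplectic resolution.

Their proof is modelled on work of Kaledin, Lehn and Sorger \cite{KLS} and of Bellamy and Schedler \cite{BS}. It has two difficult steps, both carried over from earlier papers. One bounds the dimension of the set of representations with prescribed composition factors, by Crawley-Boevey's induction on top-types \cite{CB,CBS}. The other establishes factoriality, by applying Drezet's criterion \cite{Dre} on the smallest stratum and propagating the answer to the other strata.

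Kaplan and Schedler \cite{KS} later proved that multiplicative quiver varieties are formally locally isomorphic to ordinary ones. This gives more, notably normality in all cases. As a route to the theorem of \cite{ST}, however, it requires the 2-Calabi--Yau property, a local structure theorem, and the additive theory, where the same two steps reappear. Moreover, factoriality is not determined by formal neighbourhoods. Our aim is to replace each of the two steps by a direct geometric argument, short enough to be given in full.

\subsection{Summary of results}
Let $Q$ be a finite quiver with vertex set $Q_0$, arrow set $Q_1$, and head and tail maps $h$ and $t$. Fix $q\in(\C^\times)^{Q_0}$ and $\theta\in\Z^{Q_0}$, and put
\[
p(\alpha)=1-\sum_{i\in Q_0}\alpha_i^2+\sum_{a\in Q_1}\alpha_{t(a)}\alpha_{h(a)},\qquad
N_{q,\theta}=\{\alpha\in\N^{Q_0}\mid q^\alpha=1,\ \theta\cdot\alpha=0\},
\]
where $q^\alpha=\prod_i q_i^{\alpha_i}$. Let $R^+_{q,\theta}$ be the set of positive roots of $Q$ in $N_{q,\theta}$. The subset $\Sigma_{q,\theta}$ consists of those $\alpha\in R^+_{q,\theta}$ for which $p(\alpha)>\sum_j p(\beta^{(j)})$ whenever $\alpha$ is a sum of two or more elements $\beta^{(j)}\in R^+_{q,\theta}$. A vector $\alpha\in N_{q,\theta}$ is \emph{$q$-indivisible} if it is not $m\beta$ with $m\geq2$ and $\beta\in N_{q,\theta}$. The multiplicative quiver variety $\mm_{q,\theta}(Q,\alpha)$ is defined in Section \ref{s:mqv}. We prove the following, which is \cite[Theorem 1.5]{ST}.

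\begin{thm}\label{t:main}
Let $\alpha\in\Sigma_{q,\theta}$ be such that $\mm_{q,\theta}(Q,\alpha)\neq\emptyset$ and
\begin{equation}\label{e:22}
\text{$\alpha$ is not of the form $2\beta$ with $\beta\in N_{q,\theta}$ and $p(\beta)=2$.}
\end{equation}
For suitable generic $\theta'$ there is a projective birational Poisson morphism $\varphi\colon\mm_{q,\theta'}(Q,\alpha)\to\mm_{q,\theta}(Q,\alpha)$, and the following hold.
\begin{enumerate}
\item[(i)] The normalisation of $\mm_{q,\theta}(Q,\alpha)$ is a symplectic singularity.
\item[(ii)] If $\alpha$ is $q$-indivisible, then $\varphi$ is a symplectic resolution.
\item[(iii)] Suppose that $\alpha=m\beta$, where $m\geq2$, $\beta\in\Sigma_{q,\theta}$ and $\mm_{q,\theta}(Q,\beta)\neq\emptyset$. Then $\mm_{q,\theta'}(Q,\alpha)$ is singular, factorial and terminal. So is an open subset of $\mm_{q,\theta}(Q,\alpha)$, and $\mm_{q,\theta}(Q,\alpha)$ has no symplectic resolution.
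\end{enumerate}
\end{thm}

Here \emph{factorial} means that all local rings are unique factorisation domains. As we understand it, the propagation argument of \cite{BS} uses the irreducibility of the strata, which is not claimed in the multiplicative case \cite[\S2.7]{ST}. Our proof needs no information on which strata are non-empty or connected, or on their closures. It also yields the following at no further cost.

\begin{thm}\label{t:irr}
Let $\alpha\in N_{q,\theta}$ with $p(\alpha)>0$. The stable locus of $\mm_{q,\theta}(Q,\alpha)$ is irreducible or empty. If $\alpha\in\Sigma_{q,\theta}$, the same holds for $\mm_{q,\theta}(Q,\alpha)$.
\end{thm}

The question of connectedness is raised in \cite[\S7.1]{ST}. Shu \cite{Shu} recently settled it for tame character varieties, by non-abelian Hodge theory and point counting, and asks about general quivers.

\subsection{Methods and earlier work}
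The dimension estimate, Proposition \ref{p:key}, is a form of the inequality of \cite{CB} and \cite[\S7]{CBS}. We prove it by observing that an invariant two-form does not change when a family of representations degenerates to its associated graded. Arguments of this kind are familiar from proofs that nilpotent varieties are Lagrangian; compare \cite{Nak,Gin}.

For factoriality we show that every invariant divisor in the space of stable representations has a principal multiple. The method goes back to Mukai's connectedness argument \cite{Muk} (see also \cite[\S4]{KLS}) and Markman's formula for the diagonal \cite{Mar}, applied to cycles in the manner of Bloch and Srinivas \cite{BlS}. The closest precedent is the work of McGerty and Nevins \cite{MN} on the pure cohomology of multiplicative quiver varieties. They use Markman's formula on a compactification by graded modules. We use instead a quiver with three layers and quadratic relations, for which the required duality is a brief calculation.

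The remaining steps follow \cite{KLS,BS,ST}: variation of $\theta$, the Poisson argument which locates the singularities, and the use of general theorems of Flenner, Namikawa and Grothendieck. No result of those three papers is assumed. On multiplicative preprojective algebras we quote only the quasi-Hamiltonian structure and the fact that dimension vectors of simple modules are roots.

\subsection{Outline of the paper}
Section \ref{s:mqv} fixes notation and recalls background. Section \ref{s:sing} proves the dimension estimate and describes the singular loci. Section \ref{s:div}, which is independent of Section \ref{s:sing}, concerns divisors in the stable locus. Section \ref{s:res} completes the proofs of Theorems \ref{t:main} and \ref{t:irr}.

\section{Multiplicative quiver varieties}\label{s:mqv}

The ground field is $\C$. Varieties are reduced but may be reducible, and a morphism is birational if it identifies dense open subsets.

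\subsection{Moduli of representations}\label{ss:moduli}
Let $\overline Q$ be the double of $Q$, with involution $a\mapsto a^*$. Put $\varepsilon(a)=1$ for $a\in Q_1$ and $\varepsilon(a)=-1$ for the added arrows, and fix a total order on $\overline Q_1$. Fix $0\neq\alpha\in N_{q,\theta}$ and put $V_i=\C^{\alpha_i}$. Let $\RR$ be the variety of representations $x=(x_a\colon V_{t(a)}\to V_{h(a)})$ of $\overline Q$ for which every $g_a:=1+x_ax_{a^*}$ is invertible. The group $\GL(\alpha)=\prod_i\GL(V_i)$ acts on $\RR$ through $G=\GL(\alpha)/\C^\times$, with Lie algebra $\g$. Writing $d=2p(\alpha)$, we have
\begin{equation}\label{e:dimR}
\dim\RR=2\dim G+d .
\end{equation}
Define $\Phi\colon\RR\to\GL(\alpha)$ by the ordered products
\[
\Phi(x)_i=\prod_{h(a)=i}g_a^{\varepsilon(a)} .
\]
The points of $\Phi^{-1}(q)$ are the representations of dimension $\alpha$ of the multiplicative preprojective algebra $\Lambda^q$. Since $\det g_a=\det g_{a^*}$, the map $\Phi$ takes values in $\SL(\alpha)=\{g\mid\prod_i\det g_i=1\}$, a group of dimension $\dim G$. In particular, the dimension vector $\beta$ of any representation of $\Lambda^q$ satisfies $q^\beta=1$.

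We recall King's results \cite{King}. The \emph{weight} of a representation $N$ is $\theta\cdot\vdim N$. A representation of weight zero is \emph{semistable} if all subrepresentations have weight $\leq0$, and \emph{stable} if it is non-zero and all proper non-zero ones have weight $<0$. Both conditions are open. The semistable representations form an abelian category of finite length whose simple objects are the stable ones. Composition factors are always taken in this category.

Let $X=X_\theta$ be the semistable locus of the scheme $\Phi^{-1}(q)$. It has a good quotient by $G$, projective over $\Phi^{-1}(q)/\!/G$, whose underlying variety is $\mm=\mm_{q,\theta}(Q,\alpha)$. Write $\pi$ for the quotient map. Two points have the same image exactly when they have the same composition factors. Each fibre contains a unique closed orbit, that of the \emph{polystable} representation obtained by summing these factors. The stable locus $X^s$ is the preimage of an open subset $\mm^s$, and is a principal $G$-bundle over it.

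\subsection{The quasi-Hamiltonian structure}\label{ss:qh}
Van den Bergh \cite{VdB1,VdB2} constructed a $G$-invariant two-form $\omega$ which makes $\RR$ a quasi-Hamiltonian space \cite{AMM} with moment map $\Phi$; see also \cite[\S\S2.4, 3.1]{Yam}. At a point $x$ with the central value $\Phi(x)=q$, the axioms say that $\omega_x$ is non-degenerate and that $\omega_x(\xi x,v)=\tr(\xi q^{-1}d\Phi_x(v))$ for $\xi\in\bigoplus_i\End V_i$. Therefore
\begin{equation}\label{e:perp}
T_xX=\ker d\Phi_x=(\g x)^\perp\qquad(x\in X).
\end{equation}
If $\End(x)=\C$, for instance if $x$ is stable, then $d\Phi_x$ has rank $\dim G$. In that case $\Phi\colon\RR\to\SL(\alpha)$ is a submersion at $x$, and $X$ is smooth of dimension $\dim G+d$ there. The form $\omega$ descends to a symplectic form on $\mm^s$, which is smooth of pure dimension $d$ \cite[Theorem 3.4]{Yam}.

By \cite[Theorem 1.8]{CBS}, the dimension vector of a \emph{simple} representation of a multiplicative preprojective algebra is a positive root. The stable case follows by moving $q$.

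\begin{lem}\label{l:root}
If $X^s\neq\emptyset$, then $\alpha\in R^+_{q,\theta}$.
\end{lem}
\begin{proof}
The image under $\Phi$ of the stable locus of $\RR$ contains a neighbourhood of $q$ in $\SL(\alpha)$. So it contains $q'=(q_i\exp u_i)_i$ for all small $u\in\mathbb{R}^{Q_0}$ with $u\cdot\alpha=0$. For general such $u$, every $0\leq\beta\leq\alpha$ with $(q')^\beta=1$ is proportional to $\alpha$. All subrepresentations of a stable point of $\Phi^{-1}(q')$ then have weight zero, so this point is a simple representation of $\Lambda^{q'}$.
\end{proof}

\subsection{Generalities on singularities}\label{ss:gen}
A normal variety with a symplectic form on its smooth locus is a \emph{symplectic singularity} if the form extends regularly to one, and hence every, resolution. A resolution, by which we mean a proper birational morphism from a smooth variety, is \emph{symplectic} if the form extends to a symplectic form on it. We use four general theorems.
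\begin{enumerate}
\item[(F)] If the singular locus of a normal variety has codimension at least four, then two-forms on the smooth locus extend to any resolution (Flenner \cite{Fle}).
\item[(N)] A symplectic singularity whose singular locus has codimension at least four is terminal (Namikawa \cite[Corollary 1]{Nam}).
\item[(G)] A local complete intersection whose singular locus has codimension at least four is factorial (Grothendieck \cite[XI, Corollaire 3.14]{SGA}).
\item[(W)] The exceptional locus of a resolution of a factorial variety is empty or of pure codimension one (van der Waerden; see \cite[21.12.12]{EGA}).
\end{enumerate}

\section{Singularities of multiplicative quiver varieties}\label{s:sing}

\subsection{The dimension estimate}

\begin{prop}\label{p:key}
Every non-empty $G$-invariant constructible subset $Y\subseteq X$ satisfies
\[
\dim Y\leq\dim G+\tfrac12\bigl(d+\dim\pi(Y)\bigr).
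\]
\end{prop}
\begin{proof}
We may assume that $Y$ is locally closed and irreducible. If a symplectic form on a vector space $E$ has rank $r$ on a subspace $T$, then
$\dim T-r=\dim(T\cap T^\perp)\leq\dim E-\dim T$.
By \eqref{e:dimR}, it is therefore enough to find a smooth point $y\in Y$ at which $\omega|_Y$ has rank at most $\dim\pi(Y)$.

Every orbit in $Y$ contains a block upper triangular representation with stable diagonal blocks, and there are finitely many possible block sizes. Hence there is a smooth irreducible locally closed $Y_0\subseteq Y$, consisting of such representations with fixed block sizes, for which $GY_0$ is dense in $Y$. Let $\kappa\colon Y_0\to X$ take the block diagonal part. If $\lambda(s)\in G$ acts by $s^{-j}$ on the $j$-th block, then $\kappa(y)=\lim_{s\to0}\lambda(s)y$. The pullback of $\omega$ along $y\mapsto\lambda(s)y$ is independent of $s$, so letting $s\to0$ gives
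\[
\omega|_{Y_0}=\kappa^*\omega .
\]
By generic smoothness we may shrink $Y_0$ so that $C=\kappa(Y_0)$ is a smooth subvariety and $\pi|_C$ is a smooth morphism onto a subvariety contained in $\pi(Y)$. The points of $C$ are polystable, so each fibre of $\pi|_C$ lies in one orbit. By \eqref{e:perp}, vectors tangent to these fibres lie in the kernel of $\omega|_C$. Thus $\omega|_C$, and with it $\omega|_{Y_0}$, has rank at most $\dim\pi(Y)$.

Finally, a general $y\in Y_0$ is a smooth point of $Y$ with $T_yY=T_yY_0+\g y$, since $G\times Y_0\to Y$ is dominant and equivariant. By \eqref{e:perp}, adding $\g y$ does not change the rank of $\omega$.
\end{proof}

The \emph{type} of $x\in X$ is the list $\tau=(\beta^{(1)},\dots,\beta^{(r)})$ of dimension vectors of its composition factors, with repetitions. The points of type $\tau$ form a constructible set $X_\tau$. Put $\delta(\tau)=p(\alpha)-\sum_jp(\beta^{(j)})$. The set $\pi(X_\tau)$ is the image of $\prod_j\mm^s_{q,\theta}(Q,\beta^{(j)})$ under direct sum. This gives the first of the following bounds, and Proposition \ref{p:key} then gives the second:
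\begin{equation}\label{e:bounds}
\dim\pi(X_\tau)\leq d-2\delta(\tau),\qquad\dim X_\tau\leq\dim G+d-\delta(\tau).
\end{equation}

\subsection{The singular locus for $\alpha\in\Sigma_{q,\theta}$}
For the rest of this section, assume that $\alpha\in\Sigma_{q,\theta}$ and $X\neq\emptyset$.

\begin{coro}\label{c:dense}
The scheme $X$ is a reduced local complete intersection of pure dimension $\dim G+d$, and $X^s$ is dense in it. The complement of $\mm^s$ in $\mm$ has codimension at least two.
\end{coro}
\begin{proof}
Locally $X$ is cut out of $\RR$ by $\dim\SL(\alpha)=\dim G$ equations, so all its components have dimension at least $\dim G+d$. By Lemma \ref{l:root} and the definition of $\Sigma_{q,\theta}$, the type $\tau$ of a non-stable point has $\delta(\tau)\geq1$. So \eqref{e:bounds} shows that $X^s$ is dense, and gives the last assertion. Hence $X$ is a local complete intersection which is generically smooth, and therefore reduced.
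\end{proof}

The next argument is that of \cite[\S4.1]{ST}.

\begin{prop}\label{p:smooth}
The Poisson bracket of $\mm^s$ extends to $\mm$, and $\mm^s$ is the smooth locus of $\mm$.
\end{prop}
\begin{proof}
Locally, a function $f$ on $\mm$ lifts to an invariant function $\tilde f$ on an invariant affine open subset of $\RR$. Along $X$, the vector field $\omega^{-1}(d\tilde f)$ takes values in $(\g x)^\perp=T_xX$. As $X$ is reduced, it is an invariant derivation of $\OO_X$. It induces a derivation $H_f$ of $\OO_\mm$, which on $\mm^s$ is the Hamiltonian vector field of $f$. This extends the bracket.

By \eqref{e:perp}, the singular locus of $X$ is $\{x\mid\End(x)\neq\C\}$, whose image is $\mm\setminus\mm^s$. Vector fields are tangent to the reduced singular locus, because their local flows preserve it. Taking invariants, we see that every $H_f$ preserves the ideal of $\mm\setminus\mm^s$.

On the other hand, the symplectic form extends to the smooth locus of $\mm$, since $\mm\setminus\mm^s$ has codimension at least two. The extension is non-degenerate, since its top power could only vanish along a divisor. So the $H_f$ span every tangent space of the smooth locus. They cannot then all be tangent to a non-empty nowhere dense subvariety of it, so the smooth locus does not meet $\mm\setminus\mm^s$.
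\end{proof}

By density of $\mm^s$, this is the usual Poisson structure of the quasi-Hamiltonian reduction.

\subsection{Generic stability parameters}
We call $\theta$ \emph{generic} if every $0\leq\beta\leq\alpha$ with $\theta\cdot\beta=0$ is proportional to $\alpha$.

\begin{prop}\label{p:generic}
Suppose that $\theta$ is generic and that \eqref{e:22} holds. Then $X$ is factorial, $X\setminus X^s$ has codimension at least three, and $\mm$ is a terminal symplectic singularity.
\end{prop}
\begin{proof}
The rational multiples of $\alpha$ in $N_{q,\theta}$ are the non-negative integer multiples of a single vector $\gamma$. Put $e=p(\gamma)-1$, so that $p(n\gamma)=1+en^2$. A non-stable point has type $\tau=(n_1\gamma,\dots,n_r\gamma)$ with $r\geq2$, and
\[
\delta(\tau)=2e\sum_{i<j}n_in_j-(r-1).
\]
Since $\delta(\tau)\geq1$, we have $e\geq1$. If $r\geq3$, then $\delta(\tau)\geq(r-1)^2\geq4$. If $r=2$, then \eqref{e:22} excludes $en_1n_2=1$, so $\delta(\tau)\geq3$. By \eqref{e:bounds}, the non-stable locus has codimension at least three in $X$ and at least six in $\mm$.

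We claim that the singular locus of $X$ has codimension at least four. Only types with $r=2$ need attention. A non-split extension of two non-isomorphic stable representations has only scalar endomorphisms, so it is a smooth point. The split extensions form one orbit in each fibre of $\pi$ over $\pi(X_\tau)$, so they have codimension at least $2\delta(\tau)\geq6$. The points with two isomorphic factors have image of dimension at most $2p(n_1\gamma)$. By Proposition \ref{p:key} their codimension is at least $p(\alpha)-p(n_1\gamma)=\delta(\tau)+p(n_2\gamma)\geq5$. This proves the claim.

By (G), $X$ is factorial. In particular it is normal, and hence so is $\mm$. Now (F) and (N) apply to $\mm$.
\end{proof}

\section{Divisors in the stable locus}\label{s:div}

In this section $\alpha\in N_{q,\theta}$ is any vector with $d=2p(\alpha)>0$ and $X^s\neq\emptyset$. We prove the following.

\begin{thm}\label{t:div}
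The variety $X^s$ is irreducible, and every $G$-invariant prime divisor in $X^s$ has a positive multiple which is principal.
\end{thm}

The idea is to extend a family of stable representations over a projective base $Z$, allowing more general objects at the boundary. The locus in $X^s\times Z$ where the two objects are isomorphic will then represent a Chern class pulled back from $Z$.

A stable representation is indecomposable, so $d>0$ forces $\alpha$ to vanish at any vertex which meets no arrow. We delete such vertices.

\subsection{An auxiliary quiver}
Let $a_1<\dots<a_k$ be the arrows of $\overline Q$ with head $i$. Pairs of vectors $(l_a,m_a)$, indexed by these arrows, form a \emph{chain with ratio $c$} if there are vectors $u_0,\dots,u_k$ with $u_k=cu_0$ and
\[
(l_{a_j},m_{a_j})=\begin{cases}(u_{j-1},u_j)&\text{if }\varepsilon(a_j)=1,\\ (u_j,u_{j-1})&\text{if }\varepsilon(a_j)=-1.\end{cases}
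\]
A representation $x$ of $\Lambda^q$ determines a chain $(l_a,m_a)$ with ratio $q_i$, by taking the partial products $u_j=g_{a_1}^{\varepsilon(a_1)}\cdots g_{a_j}^{\varepsilon(a_j)}$, with $u_0=1$. Its members are invertible, and $m_a=l_ag_a$.

Let $\widehat Q$ be the acyclic quiver with two vertices $i,i'$ for each $i\in Q_0$, and with one vertex $a$ and four arrows
\[
T_a\colon h(a)\to a,\qquad A_a\colon t(a)\to a,\qquad L_a\colon a\to h(a)',\qquad B_a\colon a^*\to h(a)'
\]
for each $a\in\overline Q_1$. We use the same letters for the linear maps in a representation $W$ of $\widehat Q$.

\begin{defn}
Put $l_a^W=L_aT_a$ and $m_a^W=L_aT_a+B_aA_{a^*}$. We call $W$ \emph{admissible} if
\begin{equation}\label{e:rel}
L_aA_a=B_aT_{a^*}\qquad\text{for all }a\in\overline Q_1,
\end{equation}
and, for each $i$, the pairs $(l^W_a,m^W_a)$ with $h(a)=i$ form a chain with ratio $q_i$ in $\Hom(W_i,W_{i'})$.
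\end{defn}

These are closed conditions. A representation $x$ of $\Lambda^q$ on spaces $V_i$ gives an admissible representation $\hat x$, with $V_i$ at the vertices $i$ and $i'$, with $V_{h(a)}$ at the vertex $a$, and with
\[
T_a=1,\qquad A_a=x_a,\qquad L_a=l_a,\qquad B_a=l_ax_a .
\]
Restriction to the vertices $i$ embeds $\Hom(\hat x,\hat y)$ in $\Hom(x,y)$, and $\hat x\cong\hat y$ if and only if $x\cong y$.

Let $\hat\alpha$ be the dimension vector of $\hat x$ for $x\in X$. Choose an integer $n>\sum_i|\theta_i|\alpha_i$, and define a stability parameter for $\widehat Q$ by
\[
\hat\theta\cdot\nu=\sum_i\theta_i\nu_i+n\sum_i(\nu_i-\nu_{i'}).
\]

\begin{lem}\label{l:family}
\begin{enumerate}
\item[(i)] If $x\in X^s$, then $\hat x$ is $\hat\theta$-stable.
\item[(ii)] Let $Z_0\subseteq X^s$ be irreducible and locally closed. After shrinking $Z_0$, there are a smooth projective variety $Z$ containing $Z_0$ as a dense open subset, and a representation $\WW$ of $\widehat Q$ in vector bundles on $Z$, such that all fibres $\WW_z$ are admissible and $\hat\theta$-semistable, and $\WW_z\cong\hat z$ for $z\in Z_0$.
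\end{enumerate}
\end{lem}
\begin{proof}
(i) The dimension vector $\nu$ of a proper non-zero subrepresentation $N$ of $\hat x$ satisfies $\nu_{h(a)}\leq\nu_a\leq\nu_{h(a)'}$. If one of these inequalities is strict, then $\hat\theta\cdot\nu<0$ by the choice of $n$. Otherwise the $N_i$ form a proper non-zero subrepresentation of $x$, whose weight is $\hat\theta\cdot\nu$.

(ii) We use a framing, as in \cite{ER}. Add a vertex $\infty$ of dimension one, with $\hat\alpha_v$ arrows to each vertex $v$. A representation is now a representation $W$ of $\widehat Q$ with $\hat\alpha_v$ marked vectors in each $W_v$. Put $w=\sum_v\hat\alpha_v$, and give weight $w$ to $\infty$ and weight $(w+1)\hat\theta_v-1$ to $v$. A subrepresentation $N\subseteq W$ of total dimension $|N|$ has weight
\[
(w+1)\,\hat\theta\cdot\vdim N-|N|.
\]
If $N$ contains the marked vectors, we may adjoin the space at $\infty$, which adds $w$ to the weight. Reducing modulo $w+1$ shows that no proper non-zero subrepresentation has weight zero, so semistability and stability agree. The formula also shows that $W$ is semistable if the framed representation is stable, and that the converse holds when the marked vectors are bases.

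The framed quiver is acyclic and its dimension vector is indivisible. By \cite[Propositions 4.3 and 5.3]{King}, its moduli space is projective and carries a universal family. Marking the standard bases of $\hat z$ maps $Z_0$ to this space. Choose a smooth projective model $Z$ of $Z_0$ on which this map is a morphism, and pull back the universal family. Admissibility holds on a dense subset of $Z$, hence everywhere.
\end{proof}

\subsection{A three-term complex}
Let $x$ be a representation of $\Lambda^q$ on spaces $V_i$ of any dimensions, and let $W$ be admissible. Define $C(x,W)$ to be the sequence, in degrees $0,1,2$,
\[
\bigoplus_{i\in Q_0}\Hom(V_i,W_i)\xrightarrow{\ \partial^0\ }\bigoplus_{a\in\overline Q_1}\Hom(V_{t(a)},W_a)\xrightarrow{\ \partial^1\ }\bigoplus_{i\in Q_0}\Hom(V_i,W_{i'}),
\]
\[
(\partial^0f)_a=T_af_{h(a)}x_a-A_af_{t(a)},\qquad
(\partial^1\xi)_i=\sum_{h(a)=i}\varepsilon(a)\,(L_a\xi_ax_{a^*}+B_a\xi_{a^*})\,m_a^{-1}.
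\]
For $W=\hat x$, these maps are the infinitesimal action and the logarithmic derivative of $\Phi$. The next lemma extends the duality of \cite[\S3]{CBS} to admissible $W$, whose maps need not be invertible.

\begin{lem}\label{l:dual}
The sequence $C(x,W)$ is a complex, with $H^0\cong\Hom(\hat x,W)$ and $H^2\cong\Hom(W,\hat x)^*$.
\end{lem}
\begin{proof}
Throughout, $i=h(a)$. If $\xi=\partial^0f$, then \eqref{e:rel} gives $L_a\xi_ax_{a^*}+B_a\xi_{a^*}=l_a^Wf_ig_a-m_a^Wf_i$, so
\begin{equation}\label{e:tel}
(L_a\xi_ax_{a^*}+B_a\xi_{a^*})\,m_a^{-1}=l_a^Wf_i\,l_a^{-1}-m_a^Wf_i\,m_a^{-1}.
\end{equation}
The pairs of terms on the right form a chain with ratio $1$. So the sum defining $\partial^1\partial^0f$ telescopes to zero.

Suppose that $\partial^0f=0$. By \eqref{e:tel}, all members of this chain are equal; call their common value $f_{i'}$, and put $f_a=T_af_i$. Then
\[
A_af_{t(a)}=f_ax_a,\qquad L_af_a=f_{i'}l_a,\qquad B_af_{a^*}=L_aA_af_{t(a)}=f_{i'}l_ax_a .
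\]
Thus $f$ extends to a morphism $\hat x\to W$. Conversely, a morphism is determined by its components $f_i$, and these satisfy $\partial^0f=0$.

The trace pairing identifies $(H^2)^*$ with the space of families $\psi_{i'}\colon W_{i'}\to V_i$ such that $\sum_i\tr(\psi_{i'}(\partial^1\xi)_i)=0$ for all $\xi$. Put $\psi_a=l_a^{-1}\psi_{i'}L_a$. Since $x_ag_{a^*}^{-1}=g_a^{-1}x_a$, the coefficient of $\xi_{a^*}$ in this sum is
\[
\varepsilon(a)\bigl(m_a^{-1}\psi_{i'}B_a-x_ag_{a^*}^{-1}\psi_{a^*}\bigr)=\varepsilon(a)\,m_a^{-1}\bigl(\psi_{i'}B_a-l_ax_a\psi_{a^*}\bigr).
\]
So the condition is that $\psi_{i'}B_a=l_ax_a\psi_{a^*}$ for all $a$. A morphism $W\to\hat x$ satisfies this condition and is determined by its components $\psi_{i'}$. Conversely, assume the condition. Composing \eqref{e:rel} with $l_a^{-1}\psi_{i'}$ gives
\begin{equation}\label{e:psi}
\psi_aA_a=x_a\psi_{a^*}T_{a^*}.
\end{equation}
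Using this for $a^*$, we find
\[
\psi_{i'}l_a^W=l_a\psi_aT_a,\qquad \psi_{i'}m_a^W=l_a\psi_aT_a+l_ax_a\psi_{a^*}A_{a^*}=m_a\psi_aT_a .
\]
The pairs $(l_a^{-1}\psi_{i'}l_a^W,\ m_a^{-1}\psi_{i'}m_a^W)$ form a chain, and both entries equal $\psi_aT_a$. Hence $\psi_i:=\psi_aT_a$ depends only on $i$. Together with \eqref{e:psi}, this says that $\psi$ is a morphism $W\to\hat x$.
\end{proof}

\subsection{A Chern class formula}
The following is a version of Markman's formula \cite{Mar}. We include the proof.

\begin{lem}\label{l:chern}
Let $P$ be a smooth equidimensional quasi-projective variety, and $\Gamma\subset P$ a smooth closed subvariety of even codimension $d>0$. Let $E^0\to E^1\to E^2$ be a complex of vector bundles such that $K=[E^1]-[E^0]-[E^2]$ has rank $d-2$. Assume that:
\begin{enumerate}
\item[(a)] at points outside $\Gamma$, the complex of fibres has $H^0=H^2=0$;
\item[(b)] near each point of $\Gamma$, the complex is the sum of a split exact complex and a complex $\OO\xrightarrow{s}\OO^d\xrightarrow{s'}\OO$, where the entries of $s$ generate the ideal of $\Gamma$, as do those of $s'$.
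\end{enumerate}
Then $c_d(K)=[\Gamma]$ in the Chow ring of $P$.
\end{lem}
\begin{proof}
Let $b\colon\widetilde P\to P$ be the blow-up of $\Gamma$, with exceptional divisor $j\colon D\to\widetilde P$, and put $\eta=c_1(\OO_D(D))$. Along $\Gamma$, the spaces $H^0$ and $H^2$ of the complexes of fibres form line bundles. Let $\LL_0,\LL_2$ be their pullbacks to $D$, with first Chern classes $\lambda_0,\lambda_2$.

On $\widetilde P$, each of $s$ and $s'$ is a local equation of $D$ times a nowhere vanishing vector. So the pulled back complex has cohomology sheaves $\mathcal H^0=0$ and $\mathcal H^2=j_*\LL_2$, while $\mathcal H^1$ has torsion subsheaf $j_*\LL_0(D)$ and locally free quotient $F$ of rank $d-2$. Thus $[F]=b^*K+[j_*\LL_2]-[j_*\LL_0(D)]$.

For a line bundle $\LL$ on $D$, Riemann--Roch without denominators \cite[Theorem 15.3]{Ful} reads $c(j_*\LL)=1+j_*\bigl((1+c_1(\LL)-\eta)^{-1}\bigr)$. Using $j_*u\cdot j_*v=j_*(\eta uv)$, we obtain
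\[
c(F)=b^*c(K)\cdot\Bigl(1+j_*\frac{\eta+\lambda_0-\lambda_2}{(1+\lambda_2-\eta)(1+\lambda_0+\eta)}\Bigr).
\]
Take the part of degree $d$ and apply $b_*$. The left side gives zero. Along the $\mathbb{P}^{d-1}$-bundle $D\to\Gamma$, the class $\eta^k$ pushes forward to zero for $k<d-1$, and to $(-1)^{d-1}[\Gamma]=-[\Gamma]$ for $k=d-1$. So on $D$ we may discard all terms involving $\lambda_0$, $\lambda_2$ or a class $c_k(K)$ with $k>0$. The fraction becomes $\eta+\eta^3+\cdots$, and we get $0=c_d(K)-[\Gamma]$.
\end{proof}

\subsection{Proof of Theorem \ref{t:div}}
Let $Y\subseteq X^s$ be either an irreducible component or a $G$-invariant prime divisor, so that $\pi(Y)$ has dimension $d$ or $d-1$ respectively. Choose an irreducible locally closed $Z_0\subseteq Y$ which is dominant and generically finite over $\pi(Y)$. Let $Z$ and $\WW$ be as in Lemma \ref{l:family}.

The complexes $C(x,\WW_z)$ form a complex of vector bundles $E^\bullet$ on $P=X^s\times Z$. Since the spaces $V_i$ are fixed, \emph{its terms are pulled back from $Z$}. The class $K$ has rank $\dim\RR-2\dim\GL(\alpha)=d-2$. Put
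\[
\Gamma=\{(x,z)\in P\mid\hat x\cong\WW_z\}.
\]
A non-zero morphism, in either direction, between a stable and a semistable representation of the same dimension vector is an isomorphism. By Lemma \ref{l:dual}, the spaces $H^0$ and $H^2$ of $C(x,\WW_z)$ therefore vanish off $\Gamma$ and are one-dimensional on $\Gamma$. In particular $\Gamma$ is closed. Near a point $(x,z)\in\Gamma$, splitting off an exact summand leaves a complex $\OO\xrightarrow{s}\OO^d\xrightarrow{s'}\OO$, in which both $s$ and $s'$ have zero set $\Gamma$.

We claim that $ds$ and $ds'$ have rank $d$ on $T_xX^s$. As $\g x$ has codimension $d$, it suffices to show that neither kills a vector $v\in T_xX^s\setminus\g x$. Such a vector defines a representation $x_v=x+\epsilon v$ of $\Lambda^q$ on $V[\epsilon]$, where $\epsilon^2=0$, which is a non-split extension of $x$ by itself. Taking coefficients of $\epsilon$ identifies $\Hom_{\C[\epsilon]}(V_i[\epsilon],W'[\epsilon])$ with $\Hom_\C(V_i[\epsilon],W')$ for any vector space $W'$. This identifies the restriction of $E^\bullet$ along the tangent vector $(v,0)$ with $C(x_v,\hat x)$. If $ds(v)$ or $ds'(v)$ were zero, then $H^0$ or $H^2$ of this complex would be $\C[\epsilon]$. But $\Hom(x_v,x)$ and $\Hom(x,x_v)$ are one-dimensional, because $\End(x)=\C$ and the extension does not split. This contradicts Lemma \ref{l:dual}, and proves the claim.

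It follows that $\Gamma$ is smooth over $Z$, of codimension $d$ in $P$, and that Lemma \ref{l:chern} applies. Hence
\[
[\Gamma]=c_d(K)=\mathrm{pr}_Z^*\zeta\qquad\text{for some }\zeta\in\mathrm{CH}^d(Z).
\]
The map $\Gamma\to Z$ is open and its non-empty fibres are single free $G$-orbits. So $\Gamma$ is irreducible, of dimension $\dim G+\dim Z=\dim Y$. Its image under the proper projection to $X^s$ is $\overline{GZ_0}=Y$. Thus $[\Gamma]$ pushes forward to $k[Y]$ for some integer $k>0$.

If $Y$ is a component, then $\zeta$ is a zero-cycle and $k[Y]=\deg(\zeta)[X^s]$. This forces $Y=X^s$. If $Y$ is a divisor, then $\dim Z=d-1$, so $\zeta=0$. Hence $k[Y]=0$ in $\mathrm{CH}^1(X^s)$, which means that $kY$ is principal. \qed

\section{Symplectic resolutions}\label{s:res}

Theorem \ref{t:irr} follows at once from Theorem \ref{t:div} and Corollary \ref{c:dense}. We turn to Theorem \ref{t:main}, and assume its hypotheses from now on.

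\subsection{Factoriality}

\begin{prop}\label{p:fact}
If $\theta$ is generic, then $\mm$ is factorial.
\end{prop}
\begin{proof}
We may assume $d>0$, so that $X$ is irreducible. We must show that the ideal of every prime divisor $D\subset\mm$ is locally principal. By Corollary \ref{c:dense}, $D$ meets $\mm^s$. Let $Y$ be the closure of $\pi^{-1}(D\cap\mm^s)$ in $X$. It is an invariant prime divisor with $\pi(Y)=D$. By Proposition \ref{p:generic}, its ideal $\II$ is a $G$-equivariant line bundle.

By Theorem \ref{t:div}, and since $X\setminus X^s$ contains no divisor, a power $\II^k$ with $k>0$ is generated by one function $F$. A unit on an irreducible variety with an action of a connected group is a semi-invariant (Rosenlicht; see \cite[\S1]{KKV}). Applying this on $X\setminus Y$, we see that $F$ transforms by a character $\prod_i\det(g_i)^{\chi_i}$ of $G$. Here $\chi\cdot\alpha=0$, because scalars act trivially.

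Let $x=\bigoplus_jS_j^{\oplus n_j}$ be polystable, with the $S_j$ stable and distinct. Its stabiliser is $G_x=\prod_j\GL_{n_j}/\C^\times$, on which our character is $\prod_j\det_j^{\chi\cdot\vdim S_j}$. This is trivial, since each $\vdim S_j$ is proportional to $\alpha$. So $G_x$ acts trivially on the fibre of $\II^k$ at $x$. Being connected, it acts trivially on the fibre of $\II$.

We conclude by Kempf's descent argument \cite[Th\'eor\`eme 2.3]{DN}. Along the closed orbit $Gx$, the bundle $\II$ has a nowhere vanishing invariant section. Let $U$ be an affine neighbourhood of $\pi(x)$. Since $\pi^{-1}(U)$ is affine and $G$ is reductive, this section lifts to an invariant $f\in\II(\pi^{-1}(U))$. The locus where $f$ fails to generate $\II$ is closed, invariant and disjoint from $Gx$, so its image is closed and misses $\pi(x)$. After shrinking $U$, therefore, $f$ generates $\II$ on $\pi^{-1}(U)$. Taking invariants, $f$ generates the ideal of $D$ on $U$.
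\end{proof}

\subsection{Varying the stability parameter}\label{ss:vary}
Choose a generic $\theta''\in\Z^{Q_0}$ with $\theta''\cdot\alpha=0$, and put $\theta'=k\theta+\theta''$ with $k\gg0$. Then $\theta'$ is generic. For $0\leq\beta\leq\alpha$, the number $\theta'\cdot\beta$ has the sign of $\theta\cdot\beta$ whenever the latter is non-zero. Hence $\alpha\in\Sigma_{q,\theta'}$, condition \eqref{e:22} holds for $\theta'$, and there are open inclusions
\[
X^s_\theta\subseteq X^s_{\theta'}\subseteq X_{\theta'}\subseteq X_\theta .
\]
They are dense by Corollary \ref{c:dense}. Put $\mm'=\mm_{q,\theta'}(Q,\alpha)$. By Propositions \ref{p:generic} and \ref{p:fact}, \emph{$\mm'$ is a factorial terminal symplectic singularity}.

The last inclusion induces $\varphi\colon\mm'\to\mm$, which is projective because both varieties are projective over $\Phi^{-1}(q)/\!/G$. If $U\subseteq\mm$ is open and $\pi^{-1}(U)\subseteq X_{\theta'}$, then $U$ and $\varphi^{-1}(U)$ are both good quotients of $\pi^{-1}(U)$, so $\varphi$ is an isomorphism over $U$. This applies to $U=\mm^s$, where both symplectic forms are induced by $\omega$. Thus $\varphi$ is birational and Poisson.

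We can now prove part (i). In the normalisation of $\mm$, the complement of $\mm^s$ has codimension at least two. So the symplectic form extends to a symplectic form on the smooth locus of the normalisation, as in the proof of Proposition \ref{p:smooth}. A resolution of $\mm'$ is also a resolution of the normalisation of $\mm$, and the form extends to it because $\mm'$ is a symplectic singularity.

\subsection{The $q$-indivisible case}
The dimension vector of a composition factor of a point of $X_{\theta'}$ is a rational multiple of $\alpha$ in $N_{q,\theta}$. If $\alpha$ is $q$-indivisible, it is the smallest such positive multiple. So every point of $X_{\theta'}$ is stable, $\mm'$ is smooth and symplectic, and $\varphi$ is a symplectic resolution. This proves part (ii).

\subsection{The $q$-divisible case}
Let $\alpha=m\beta$ be as in part (iii). Corollary \ref{c:dense}, applied to $\beta$, provides a $\theta$-stable representation $S$ of dimension $\beta$. By Proposition \ref{p:smooth}, $\mm$ is singular at $\pi(S^{\oplus m})$.

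Let $U\subseteq\mm$ be the set of points all of whose composition factors have dimension vector proportional to $\alpha$. It contains $\pi(S^{\oplus m})$. A point $x\in X_\theta$ lies over $U$ exactly when $\theta\cdot\vdim N<0$ for every subrepresentation $N$ whose dimension vector is not proportional to $\alpha$. This condition is open, and it implies $\theta'$-semistability. So $U$ is open, and by Section \ref{ss:vary} it is isomorphic to an open subset of $\mm'$. Therefore $U$ and $\mm'$ are both singular, factorial and terminal.

A symplectic resolution of $\mm$ would restrict to a crepant resolution of $U$. As $U$ is terminal, this would have no exceptional divisor. By (W) it would be an isomorphism, which is impossible since $U$ is singular. This completes the proof of Theorem \ref{t:main}. \qed

\begin{rem}
Section \ref{s:div} is needed only for the assertions of factoriality in part (iii). Parts (i) and (ii) do not use it, and neither does the non-existence of a resolution. Indeed, the stabiliser $\mathrm{PGL}_m$ of $S^{\oplus m}$ has no non-trivial characters. So the last paragraph of the proof of Proposition \ref{p:fact} shows directly that the local ring at $\pi(S^{\oplus m})$ is factorial, and (W) can be applied over this ring.
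\end{rem}

\begin{thebibliography}{AMM98}

\bibitem[AMM98]{AMM} A.~Alekseev, A.~Malkin and E.~Meinrenken, \emph{Lie group valued moment maps}, J. Differential Geom. \textbf{48} (1998), 445--495.

\bibitem[Bea00]{Bea} A.~Beauville, \emph{Symplectic singularities}, Invent. Math. \textbf{139} (2000), 541--549.

\bibitem[BS21]{BS} G.~Bellamy and T.~Schedler, \emph{Symplectic resolutions of quiver varieties}, Selecta Math. (N.S.) \textbf{27} (2021); arXiv:1602.00164.

\bibitem[BlS83]{BlS} S.~Bloch and V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem[CB03]{CB} W.~Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. \textbf{325} (2003), 55--79.

\bibitem[CBS06]{CBS} W.~Crawley-Boevey and P.~Shaw, \emph{Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem}, Adv. Math. \textbf{201} (2006), 180--208.

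\bibitem[Dre91]{Dre} J.-M.~Drezet, \emph{Points non factoriels des vari\'et\'es de modules de faisceaux semi-stables sur une surface rationnelle}, J. Reine Angew. Math. \textbf{413} (1991), 99--126.

\bibitem[DN89]{DN} J.-M.~Drezet and M.~S.~Narasimhan, \emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. \textbf{97} (1989), 53--94.

\bibitem[ER09]{ER} J.~Engel and M.~Reineke, \emph{Smooth models of quiver moduli}, Math. Z. \textbf{262} (2009), 817--848.

\bibitem[Fle88]{Fle} H.~Flenner, \emph{Extendability of differential forms on nonisolated singularities}, Invent. Math. \textbf{94} (1988), 317--326.

\bibitem[Ful98]{Ful} W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem[Gin01]{Gin} V.~Ginzburg, \emph{The global nilpotent variety is Lagrangian}, Duke Math. J. \textbf{109} (2001), 511--519.

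\bibitem[Gro67]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem[Gro68]{SGA} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.

\bibitem[KLS06]{KLS} D.~Kaledin, M.~Lehn and Ch.~Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. \textbf{164} (2006), 591--614.

\bibitem[KS23]{KS} D.~Kaplan and T.~Schedler, \emph{Multiplicative preprojective algebras are 2-Calabi--Yau}, Algebra Number Theory \textbf{17} (2023); arXiv:1905.12025.

\bibitem[Kin94]{King} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford Ser. (2) \textbf{45} (1994), 515--530.

\bibitem[KKV89]{KKV} F.~Knop, H.~Kraft and T.~Vust, \emph{The Picard group of a $G$-variety}, in: Algebraische Transformationsgruppen und Invariantentheorie, DMV Sem. 13, Birkh\"auser, 1989, 77--87.

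\bibitem[Mar02]{Mar} E.~Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. \textbf{544} (2002), 61--82.

\bibitem[MN21]{MN} K.~McGerty and T.~Nevins, \emph{The pure cohomology of multiplicative quiver varieties}, Selecta Math. (N.S.) \textbf{27} (2021); arXiv:1903.08799.

\bibitem[Muk87]{Muk} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987, 341--413.

\bibitem[Nak94]{Nak} H.~Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras}, Duke Math. J. \textbf{76} (1994), 365--416.

\bibitem[Nam01]{Nam} Y.~Namikawa, \emph{A note on symplectic singularities}, arXiv:math/0101028.

\bibitem[ST18]{ST} T.~Schedler and A.~Tirelli, \emph{Symplectic resolutions for multiplicative quiver varieties and character varieties for punctured surfaces}, arXiv:1812.07687.

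\bibitem[Shu26]{Shu} C.~Shu, \emph{The irreducibility of tame character varieties}, arXiv:2611.33976.

\bibitem[VdB08a]{VdB1} M.~Van den Bergh, \emph{Double Poisson algebras}, Trans. Amer. Math. Soc. \textbf{360} (2008), 5711--5769.

\bibitem[VdB08b]{VdB2} M.~Van den Bergh, \emph{Non-commutative quasi-Hamiltonian spaces}, in: Poisson geometry in mathematics and physics, Contemp. Math. 450, Amer. Math. Soc., 2008, 273--299.

\bibitem[Yam08]{Yam} D.~Yamakawa, \emph{Geometry of multiplicative preprojective algebra}, Int. Math. Res. Pap. (2008); arXiv:0710.2649.

\end{thebibliography}
\end{document}
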